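# Metastability for the flip dynamics on lattice triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the edge-flip dynamics on triangulations of the integer points of an $n\times m$ rectangle, where a triangulation of total edge length $|\sigma|$ has weight $\lambda^{|\sigma|}$. Caputo, Martinelli, Sinclair and Stauffer conjectured that for $\lambda>1$ the mixing time is $\exp(\Omega(mn(m+n)))$. On the square they proved the lower bound $\exp(\Omega(n))$. We prove the conjecture for the square: for every $\lambda>1$ the mixing time is $\lambda^{\Theta(n^3)}$, and the equilibrium measure splits into two mirror-image phases. We also show that the conjecture fails as a bound uniform over rectangles: at any fixed aspect ratio $m/n\le 1$ the mixing time is at most $\lambda^{(3+o(1))m^2n}$. The lower bound comes from an isoperimetric inequality and the upper bound from a reference path.

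*AMS 2020 subject classifications.* 60J10; 60K35; 52C05; 82C20.

## 1 Introduction

A reversible Markov chain is metastable when its energy landscape has deep valleys, in which the chain stays for a long time before crossing to another one. The pathwise approach [13, 14] reduces the crossing time to a deterministic quantity, the lowest energy level at which two valleys communicate. The difficulty then lies in the geometry of the model.

In this paper the states are the triangulations of the integer points of $[0,n]\times[0,m]$, a move flips one edge, and $\sigma$ has weight $\lambda^{|\sigma|}$. Caputo, Martinelli, Sinclair and Stauffer [5] introduced this model and conjectured a dynamical transition at $\lambda=1$. For $\lambda>1$ their prediction is
$$T_{\rm mix}=\exp\big(\Omega(mn(m+n))\big).\tag{1.1}$$
This is the largest possible order, since $|\sigma|=O(mn(m+n))$.

We use the pathwise approach, as in the analysis by Baldassarri and Jacquier [2] of Kawasaki dynamics on the hexagonal lattice. They bound the energy barrier from below by applying an isoperimetric inequality on a set that every path must cross. They bound it from above with a path that builds optimal shapes one bar at a time, and they observe that a whole row inside a cluster can be displaced at small cost. Their setting is the limit of zero temperature. Barrier estimates suffice here at fixed $\lambda$, because energies have order $n^3$ while the entropy has order $n^2$.

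In Theorem 2.1 we show that the energy barrier of the square has order $n^3$. In Theorem 2.2 we deduce (1.1) for $m=n$, even when $\lambda-1$ is a large multiple of $1/n$. In Theorem 2.3 we bound the depth of every valley of a rectangle, and conclude that (1.1) cannot hold with a constant independent of the aspect ratio. In Theorem 2.4 we prove long-range order on the square. We do not decide for which fixed aspect ratios $m/n<1$ the barrier has order $n^3$.

### 1.1 Comparison with earlier work

For small $\lambda$, rapid mixing and exponential decay of correlations are proved in [5]. For all $\lambda<1$, Stauffer [15] constructed a Lyapunov function, and the mixing time has order $n^2$ when $m$ is fixed [6]. For $\lambda>1$, the bounds of [5] are $\exp(\Omega(m+n))$ in general and $\exp(\Omega(n^2))$ for fixed $m$. To our knowledge, $\exp(\Omega(n))$ was the best lower bound on the square, and no upper bound improved on the trivial exponent $O(mn(m+n))$.

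In [2] the optimal shapes are known exactly. Here we do not know even the leading constant of the ground state energy. We therefore prove an isoperimetric inequality with an implicitly defined constant $c^*$, and build competitors that achieve the same constant. What remains is an explicit problem about non-crossing segments in a square.

Our decomposition into needles is inspired by localization in convex geometry [12] and by transport rays in Monge's problem [4]. We also use a translation theorem of Guibas and Yao [8] and the ergodicity of $SL_2(\mathbb Z)$ on the plane [9, 16]. The passage from barriers to mixing times is the standard one of Holley and Stroock [10].

### 1.2 Outline of the paper

Section 2 contains the model and the results. In Section 3 we prove the isoperimetric inequality and the lower bound on the barrier. In Section 4 we construct the reference path and prove the main theorems.

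## 2 Model and results

### 2.1 Definition of the model

For a segment $s$, let $|s|_x$ and $|s|_y$ be the lengths of its projections on the axes, and put $|s|=|s|_x+|s|_y$. For a finite set of segments the same symbols denote sums. The *interior* of a segment means its relative interior. Two non-degenerate segments *cross* if they are not collinear and their interiors meet. Crossing is an open condition.

An *edge* is a segment joining two points of $\mathbb Z^2$ and containing no other. A *packing* is a set of pairwise non-crossing edges. For $1\le m\le n$, a *triangulation* is a maximal packing in $[0,n]\times[0,m]$. We denote the set of triangulations by $\mathcal X$.

The rectangle contains $N=3mn+m+n$ points of $\frac12\mathbb Z^2\setminus\mathbb Z^2$. Each such point $z$ is the midpoint of exactly one edge $\sigma_z$ of a triangulation $\sigma$. For $\lambda=e^\beta>1$ we set
$$H(\sigma)=-|\sigma|,\qquad \mu(\sigma)=e^{-\beta H(\sigma)}/Z_\beta,$$
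where $Z_\beta$ is the normalizing constant.

### 2.2 Flip dynamics

If the two triangles adjacent to an edge form a parallelogram, a *flip* replaces the edge by the other diagonal. At each step the chain picks one of the $N$ midpoints uniformly. If its edge can be flipped, turning $\sigma$ into $\sigma'$, the flip is made with probability $\mu(\sigma')/(\mu(\sigma)+\mu(\sigma'))$.

This heat-bath chain is reversible for $\mu$ and has non-negative spectrum. We write $T_{\rm mix}$ for its worst-case mixing time to total variation distance $1/4$. We use two known facts.

* **(F1)** $|\mathcal X|\le 2^{3mn}$ [1].
* **(F2)** Any two triangulations containing a packing $P$ are joined by a sequence of flips that never removes an edge of $P$ [3, 7]; see also [5].

### 2.3 Static heuristics

This subsection is not used in the proofs. Long edges that lie close together must be almost parallel. Suppose that the unit square is filled with parallel chords of slope $\theta\in[-1,1]$, and that the edges along a chord have mean length proportional to the length of the chord. The total length is then proportional to the mean length of the chord through a uniform point, which is
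$$(1+|\theta|)(1-|\theta|/3).$$
This equals $4/3$ at $\theta=\pm1$ and $1$ at $\theta=0$, so we expect two valleys.

An actual path can also use fans, and segments that end on one another. We will show that it must still descend to the value $85/64<4/3$.

### 2.4 Model-independent definitions

A *path* $\omega:\sigma\to\eta$ is a sequence of triangulations from $\sigma$ to $\eta$ in which consecutive terms differ by a flip. The *communication height* and the *energy barrier* are
$$\Phi(\sigma,\eta)=\min_{\omega:\sigma\to\eta}\max_{\zeta\in\omega}H(\zeta),\qquad 
\Gamma_{n,m}=\max_{\sigma,\eta}\big[\Phi(\sigma,\eta)-\max\{H(\sigma),H(\eta)\}\big].$$
The set of minimizers of $H$ is $\mathcal X^s$, and $\tau_\eta$ is the hitting time of $\eta$.

### 2.5 Model-dependent definitions

Let $\bar\sigma$ be the image of $\sigma$ under the reflection $x\mapsto n-x$. For midpoints $z,z'$, let $D(z,z')$ be the total variation distance between the law of $(\sigma_z,\sigma_{z'})$ under $\mu$ and the product of its marginals.

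### 2.6 Main results

**Theorem 2.1 (Energy barrier of the square).** *Let $m=n\to\infty$. Uniformly in $\sigma\in\mathcal X^s$,*
$$\Big(\frac1{192}-o(1)\Big)n^3\le\Phi(\sigma,\bar\sigma)-H(\sigma)\le\Gamma_{n,n}\le(3+o(1))n^3 .$$

**Theorem 2.2 (Mixing and tunnelling times).** *There are absolute constants $C,n_0$ such that, if $m=n\ge n_0$ and $\lambda\ge e^{C/n}$, then*
$$\lambda^{n^3/200}\le T_{\rm mix}\le\lambda^{4n^3}.$$
*Moreover, $\mathbb P_\sigma(\tau_{\bar\sigma}\le\lambda^{n^3/200})\le e^{-n^2}$ for every $\sigma\in\mathcal X^s$.*

**Theorem 2.3 (Elongated rectangles).** *Fix $\alpha\in(0,1]$ and let $m=\lfloor\alpha n\rfloor$. Then $\Gamma_{n,m}\le(3+o(1))m^2n$ as $n\to\infty$. For every $\lambda>1$,*
$$\limsup_{n\to\infty}\frac{\log T_{\rm mix}}{mn(m+n)}\le\frac{3\alpha}{1+\alpha}\log\lambda .$$
*In particular, there is no $c(\lambda)>0$ such that $T_{\rm mix}\ge e^{c(\lambda)mn(m+n)}$ for all large $m,n$.*

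**Theorem 2.4 (Two phases).** *There is $c>0$ with the following property. Fix $\lambda>1$ and let $m=n$ be large enough. There are sets $\mathcal X^+,\mathcal X^-\subset\mathcal X$, exchanged by reflection, such that:*

1. *$\mu(\mathcal X^+\cup\mathcal X^-)\ge1-\lambda^{-cn^3}$;*
2. *every element of $\mathcal X^+$ differs from every element of $\mathcal X^-$ in at least $cn^2$ edges.*

*Moreover, $D(z,z')\ge c$ for at least $cn^4$ pairs of midpoints.*

## 3 Lower bound on the energy barrier

### 3.1 Geometrical definitions

For an integer $L\ge1$, consider packings of $[0,L]\times\mathbb R$ that are invariant under some non-zero vertical integer translation. Let $T(L)$ be the supremum of their $x$-length per unit height, and define
$$c^*=\sup_{L\ge1}\frac{T(L)}{(L+1)^2}.$$
Distinct edges of a packing have distinct midpoints, so $T(L)\le(3L+1)L$. For each $j\in\mathbb Z$, join $(0,j)$ to $(x,j+1)$ for $1\le x\le L$, and $(x,j)$ to $(L,j+1)$ for $1\le x<L$. This gives $T(L)\ge L^2$. Hence
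$$1\le c^*\le3.$$

The segments in $[0,1]^2$, including points, form a compact space for the Hausdorff metric. To a packing $P$ in $[0,n]^2$ we associate the measure
$$\nu_P=n^{-2}\sum_{e\in P}\delta_{e/n}$$
on this space. Its mass is at most $5$. We metrize weak convergence by
$$d(\nu,\nu')=\sup\{|\nu(\varphi)-\nu'(\varphi)|:\ |\varphi|\le1,\ \operatorname{Lip}\varphi\le1\}.$$

**Definition 3.1.** A *limit measure* is a weak limit of measures $\nu_{P_n}$ along a sequence $n\to\infty$. We put $\mathcal E(\nu)=\int|s|\,d\nu$ and $\mathcal E_x(\nu)=\int|s|_x\,d\nu$.

The limit measures form a compact set. Since crossing is an open condition, no two segments in the support of a limit measure cross.

**Definition 3.2.** Link two non-degenerate segments of $\operatorname{supp}\nu$ if their interiors meet; they are then collinear. The *needle* $\mathcal N(s)$ is the closure of the union of all segments joined to $s$ by a chain of links. We denote by $\mathcal F(\nu)$ the closure of the set of needles.

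A needle is a segment, and its interior is the union of the interiors of the segments that form it. So distinct needles have disjoint interiors, and $\mathcal F(\nu)$ is non-crossing.

The map $\mathcal N$ is Borel. Indeed, allowing only chains of at most $k$ links, each with overlap at least $1/k$, defines an upper semicontinuous map, and these maps converge pointwise to $\mathcal N$.

For a closed family $\mathcal F$ of segments in $[0,1]^2$ we set, with $\max\emptyset=0$,
$$L_{\mathcal F}(z)=\max\{|s|:z\in s\in\mathcal F\},\qquad I(\mathcal F)=\int_{[0,1]^2}L_{\mathcal F}(z)\,dz .$$

Finally, a *trapezoid of length $\ell$* is the closed region between the graphs of two affine functions $g_1\le g_2$ over an interval of length $\ell$.

### 3.2 Reference packings

The next two lemmas show that $c^*$ gives both a construction and an upper bound.

**Lemma 3.3.** *Let $O$ be bounded, open and convex. Fix a direction, and let $\chi(z)$ be the chord of $O$ through $z$ in that direction. Let $\|\cdot\|$ be $|\cdot|$ or $|\cdot|_x$. For every $\varepsilon>0$ there is a compact set $O'\subset O$ such that, for all large $n$, some packing $P$ in $nO'$ satisfies*
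$$\|P\|\ge n^3\Big(c^*\int_O\|\chi(z)\|\,dz-\varepsilon\Big).$$

*Proof.* Fix $\varepsilon'>0$ and a periodic packing of $[0,L]\times\mathbb R$ whose $x$-length per unit height is $T\ge(c^*-\varepsilon')(L+1)^2$. For a large integer $k$, keep the edges contained in $\{0<y<k\}$. There are $O(k)$ of them, their lengths are bounded, and their total $x$-length is $Tk-O(1)$.

Apply the unimodular map $(x,y)\mapsto(y+kx,x)$. We obtain a packing of $x$-length $Tk^2-O(k)$ inside
$$\{0\le y\le L,\ 0<x-ky<k\}.$$
The translates of this region by $(0,i)$, $i\in\mathbb Z$, are disjoint and lie in $\{0<x<k(L+1)\}$.

Take $k=n\ell/(L+1)-O(1)$. Then an axis-parallel rectangle of size $n\ell\times nw$ contains a packing of $x$-length at least $(c^*-\varepsilon')\ell^2wn^3-O(n^2)$. All its edges satisfy $|e|_y\le L$.

If the given direction is rational, choose $A\in SL_2(\mathbb Z)$ mapping $(1,0)$ to that direction. Choose finitely many disjoint closed axis-parallel rectangles in $A^{-1}O$ for which $\sum\ell^2w$ is close to the integral of the horizontal chord length. Fill them as above and apply $A$. Since $\|Ae\|=|e|_x\|A(1,0)\|+O(1)$, the claim follows.

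The integral in the statement is continuous in the direction, which gives the general case. ∎

**Lemma 3.4.** *If $\nu$ is a limit measure and $K$ is a trapezoid of length $\ell$, then*
$$\int_{\{s\subset K\}}|s|_x\,d\nu\le c^*\ell\operatorname{area}(K).$$

*Proof.* Let $w_0,w_1$ be the lengths of the vertical sides of $K$, and let $P$ be a packing in $nK$. Choose a point of $\frac12\mathbb Z^2$ strictly above the line of the top side of $nK$, within distance $O(1)$ of the midpoint of that side. Reflect $P$ through this point.

The two copies are disjoint. They lie in a vertical strip of width $n\ell+O(1)$, between two parallel lines at vertical distance $n(w_0+w_1)+O(1)$. Repeating them periodically and using the definition of $c^*$, we get
$$2|P|_x\le c^*\ell^2(w_0+w_1)n^3+O(n^2).$$
Apply this to trapezoids that contain $K$ in their interior, pass to the weak limit, and let them decrease to $K$. ∎

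In the unit square, the chord of direction $(1,1)$ through $(x,y)$ has length $2(1-|x-y|)$. Its integral is $4/3$. For $m=n$, Lemma 3.3 therefore gives
$$\max_{\sigma\in\mathcal X}|\sigma|\ge\big(\tfrac43c^*-o(1)\big)n^3.\tag{3.1}$$

### 3.3 Isoperimetric inequality

Fix a limit measure $\nu$ and $\varepsilon\in(0,1/100)$.

**Definition 3.5.** A *bundle* is a compact set $S\subset\operatorname{supp}\nu\cap\{|s|_x>0\}$ on which $\mathcal N$ is continuous, together with numbers $x_0$ and $\ell>0$. We require that, for each $s\in S$, the $x$-projection of $\mathcal N(s)$ contains $J=[x_0-\ell/2,x_0+\ell/2]$ in its interior and is contained in
$$J^+=[x_0-(\tfrac12+\varepsilon)\ell,\ x_0+(\tfrac12+\varepsilon)\ell].$$

There are finitely many bundles, no two sharing a needle, that carry all but $\varepsilon$ of $\mathcal E_x(\nu)$. To see this, enumerate the rational pairs $(x_0,\ell)$ and assign each non-vertical needle to the first pair that fits it. Keep finitely many classes, and apply Lusin's theorem to $\mathcal N$ on each.

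Label the needles of a bundle by their height $t$ above $x_0$. The labels form a compact set $Z$, and the needle $t$ lies on the graph of
$$y_t(x)=t+\theta(t)(x-x_0).$$
For $t<t'$ in $Z$ we have $y_t<y_{t'}$ on $J$. Hence $\theta$ is $(2/\ell)$-Lipschitz. Extend $\theta$ linearly across the gaps of $Z$. Then $y_t(x)$ is non-decreasing in $t$ for each $x\in J$.

Let $K(t,t')$ be the trapezoid over $J$ between $y_t$ and $y_{t'}$. Its area is $\ell(t'-t)$. The *core* of the bundle is the compact set
$$\mathcal C=\{(x,y_t(x)):x\in J,\ t\in Z\}.$$
Subtracting the gaps gives $\operatorname{area}(\mathcal C)=\ell\operatorname{Leb}(Z)$. The cores of our bundles are disjoint, because they lie in the interiors of distinct needles.

Let $\varrho$ be the image on $Z$ of the measure $|s|_x\,d\nu$ restricted to $S$.

**Lemma 3.6.** *The measure $\varrho$ has a density $f\le(1+4\varepsilon)^3c^*\ell^2$.*

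*Proof.* Let $t\le t'$ belong to $Z$. By the Lipschitz bound, every needle with label in $[t,t']$ lies in the trapezoid over $J^+$ between $y_t-2\varepsilon(t'-t)$ and $y_{t'}+2\varepsilon(t'-t)$. This trapezoid has length $(1+2\varepsilon)\ell$ and mean height $(1+4\varepsilon)(t'-t)$. Lemma 3.4 gives
$$\varrho[t,t']\le(1+4\varepsilon)^3c^*\ell^2(t'-t).$$
As $\varrho$ is carried by $Z$, the bound holds for all intervals. ∎

**Proposition 3.7.** *Every limit measure satisfies $\mathcal E(\nu)\le c^*I(\mathcal F(\nu))$.*

*Proof.* Let $g_x$ equal $\ell$ on the core of each bundle and $0$ elsewhere. By Lemma 3.6,
$$\mathcal E_x(\nu)\le\varepsilon+(1+4\varepsilon)^3c^*\int g_x .$$
If $g_x(z)>0$, then $z$ is interior to a unique needle $s$, and $g_x(z)\le|s|_x$. Exchanging the axes gives a function $g_y$ with the corresponding properties. Thus $g_x+g_y\le L_{\mathcal F(\nu)}$. Add the two bounds and let $\varepsilon\to0$. ∎

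### 3.4 Families with both orientations

A segment in $[0,1]^2$ with $|s|>1$ is neither horizontal nor vertical. We call it *positive* or *negative* according to the sign of its slope. The ends of a positive segment point to the SW and NE corners of the square. Those of a negative segment point to the NW and SE corners.

We use the coordinates $u=x+y$ and $v=x-y$. In the square,
$$|v|\le\min\{u,2-u\}.$$

**Lemma 3.8.** *Let $p>0$. Suppose that a positive and a negative segment do not cross and that both have length at least $1+p$. Then $p\le1/2$, and each segment has an end within $\ell^1$-distance $1-2p$ of the corner to which that end points.*

*Proof.* One of the segments lies weakly on one side of the line through the other. By the symmetries of the square, we may assume that the positive segment $AB$ lies on $y=y_0+kx$ with $0<k\le1$, and that the negative segment $CD$ lies weakly below this line. Here $A$ and $C$ are the left ends.

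We have $v(C)\ge-y_0$. Hence $1\ge v(D)\ge1+p-y_0$, so $y_0\ge p$. The segment $AB$ starts at height at least $y_0$ and rises by at least $p$, so $y_0\le1-p$. It follows that
$$p\le\tfrac12,\qquad v(D)\ge2p,\qquad u(B)\ge y_0+1+p\ge1+2p.\qquad∎$$

A segment $s$ cuts its axis-parallel bounding box into two open right triangles. Their *types* are NW and SE if $s$ is positive, and NE and SW if $s$ is negative. If $|s|\ge1+r$, each triangle has area
$$\tfrac12|s|_x|s|_y\ge\tfrac12(|s|-1)\ge r/2.$$

**Lemma 3.9.** *Let $r>0$, and let $\mathcal G$ be a non-empty closed non-crossing family of segments in $[0,1]^2$, all of length at least $1+r$.*

1. *The union of $\mathcal G$ has area at most $1-r$.*
2. *Suppose that $\mathcal G$ contains a positive and a negative segment of length at least $1+p$, where $p\ge1/3$ and $r>(1-p)/2$. Then the union has area at most $1-3r/2$.*

*Proof.* We find two, respectively three, disjoint open triangles of area at least $r/2$ that miss $\mathcal G$. It suffices to do so for finite families. For the general case, exhaust a countable dense subfamily, including the two given segments in part 2, and take limits of the triangles.

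So let $\mathcal G$ be finite. After merging overlapping collinear segments, its members have disjoint interiors. Call a triangle of a member *empty* if it meets no member.

*Step 1: two triangles.* For finitely many disjoint convex sets in the plane, the relation "has a point vertically above a point of" is acyclic [8]. By shrinking the segments slightly, we see that this holds for their interiors. Hence some member has nothing above its interior, and its upper triangle $\Delta^{\rm N}$ is empty. The other three directions give empty triangles $\Delta^{\rm S},\Delta^{\rm E},\Delta^{\rm W}$. Some of these four may coincide, but $\Delta^{\rm N}\ne\Delta^{\rm S}$ and $\Delta^{\rm E}\ne\Delta^{\rm W}$.

From a point of an empty triangle, two of the four axis-parallel rays first meet $\mathcal G$ in the interior of the hypotenuse. Two distinct empty triangles containing the same point must use complementary pairs of rays. A point of $\Delta^{\rm N}$ has nothing above it, so $\Delta^{\rm N}$ is disjoint from every other empty triangle. The same holds for $\Delta^{\rm S}$. This proves part 1.

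For part 2 we need one more empty triangle. If there were none, then $\{\Delta^{\rm E},\Delta^{\rm W}\}=\{\Delta^{\rm N},\Delta^{\rm S}\}$. The two types would be NW and SE, or NE and SW. All empty triangles would then belong to segments of the same sign. By symmetry, it is enough to show that some negative member has an empty triangle.

*Step 2: an empty negative triangle.* Let $s'=CD$ be a negative member of length at least $1+p$, with left end $C$. Use Lemma 3.8, and reflect in the two diagonals of the square if necessary. We may then assume
$$v(D)\ge2p,\qquad u(C)\le1.$$
Also $v(C)\le-p$ and $u(D)\le2-2p$. Note that $r>(1-p)/2\ge1-2p$.

Each negative member $s$ is the graph of a $1$-Lipschitz affine function $u=u_s(v)$, defined on an interval containing $[-r,r]$. Choose $s$ with $u_s(0)$ minimal. Since members do not cross, $u_s\le u_{s''}$ on the common domain for every negative member $s''$. Thus no negative member meets the SW triangle of $s$.

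Suppose that a positive member meets this triangle. Moving NE, it could leave only by crossing $s$. So its NE end lies in the closed triangle, and this end has $u\ge1+r$. Hence $u_s(v_0)\ge1+r$ for some $v_0$, and then $|v_0|\le1-r<v(D)$.

If $v_0\ge v(C)$, then
$$u_s(v_0)\le u_{s'}(v_0)\le\max\{1,2-2p\}<1+r.$$
If $v_0<v(C)$, then $v(C)$ lies in the domain of $u_s$, and
$$u_s(v_0)\le u(C)+v(C)-v_0\le1+(1-r-p)<1+r.$$
Both cases are impossible, so the triangle is empty. ∎

**Proposition 3.10.** *Let $\mathcal F$ be a closed family in $[0,1]^2$ with maximal length $1+p$, where $p>0$. Let $s$ be positive and $s'$ negative, both of length at least $1+p$. If $\mathcal F\cup\{s,s'\}$ is a non-crossing family in $[0,1]^2$, then $I(\mathcal F)\le85/64$.*

*Proof.* By Lemma 3.8, $p\le1/2$. We have
$$I(\mathcal F)\le1+\int_0^p\operatorname{area}\{L_{\mathcal F}\ge1+r\}\,dr .$$
Apply Lemma 3.9 to the members of $\mathcal F\cup\{s,s'\}$ of length at least $1+r$. If $p\le1/3$, we get $I(\mathcal F)\le1+p-p^2/2\le23/18<85/64$. If $p>1/3$, we get
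$$I(\mathcal F)\le1+\int_0^p(1-r)\,dr-\int_{(1-p)/2}^p\frac r2\,dr=1+p-\frac{3p^2}4+\frac{(1-p)^2}{16}.$$
The last expression increases on $[1/3,1/2]$ and equals $85/64$ at $p=1/2$. ∎

### 3.5 Structure of the low-energy set

**Proposition 3.11.** *Let $85/64<q<4/3$. There is $\delta>0$ such that the following holds for all large $m=n$. The set $\{\sigma:|\sigma|\ge qc^*n^3\}$ is the union of two sets $\mathcal X^+$ and $\mathcal X^-$, exchanged by reflection, with*
$$d(\nu_\sigma,\nu_\eta)\ge\delta\qquad\text{for all }\sigma\in\mathcal X^+,\ \eta\in\mathcal X^-.$$

*Proof.* Let $\mathcal K$ be the set of limit measures with $\mathcal E\ge qc^*$. It is compact, and non-empty by (3.1). For $\nu\in\mathcal K$, Proposition 3.7 gives $I(\mathcal F(\nu))\ge q$. The longest members of $\mathcal F(\nu)$ therefore have length at least $q>1$. By Proposition 3.10 they all have the same sign. This partitions $\mathcal K$ into sets $\mathcal K^+$ and $\mathcal K^-$, exchanged by reflection.

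We cla im that $\mathcal K^+$ is closed. Suppose that $\nu_k\in\mathcal K^+$ converge to $\nu\in\mathcal K^-$. Along a subsequence, $\mathcal F(\nu_k)$ converges in the Hausdorff sense to a closed non-crossing family $\mathcal G$. A limit of longest members is a longest member of $\mathcal G$, and it is positive. Since $\limsup_kL_{\mathcal F(\nu_k)}\le L_{\mathcal G}$ pointwise, Fatou's lemma gives $I(\mathcal G)\ge q$.

The union $\mathcal G\cup\mathcal F(\nu)$ is non-crossing. Otherwise, a member of $\mathcal G$ would cross a needle of $\nu$, hence a segment of $\operatorname{supp}\nu$. That segment is a limit of segments of $\operatorname{supp}\nu_k$. For large $k$, a member of $\mathcal F(\nu_k)$ would then cross a needle of $\nu_k$, which is impossible.

Take a longest positive member $s$ of $\mathcal G$ and a longest member $s'$ of $\mathcal F(\nu)$, which is negative. Apply Proposition 3.10 to whichever of $\mathcal G$ and $\mathcal F(\nu)$ has the smaller maximal length. We obtain $q\le85/64$, a contradiction.

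So $\mathcal K^+$ and $\mathcal K^-$ are disjoint compact sets, at some distance $3\delta>0$. By compactness, for large $n$ every $\sigma$ with $|\sigma|\ge qc^*n^3$ satisfies $d(\nu_\sigma,\mathcal K)<\delta$. Put $\sigma$ in $\mathcal X^\pm$ when $d(\nu_\sigma,\mathcal K^\pm)<\delta$. ∎

**Corollary 3.12.** *For $m=n$ and uniformly in $\sigma\in\mathcal X^s$, we have $\Phi(\sigma,\bar\sigma)-H(\sigma)\ge(1/192-o(1))n^3$.*

*Proof.* By (3.1), for large $n$ one of $\sigma,\bar\sigma$ lies in $\mathcal X^+$ and the other in $\mathcal X^-$. A flip moves $\nu_\sigma$ by at most $2/n^2<\delta$. Every path from $\sigma$ to $\bar\sigma$ therefore visits some $\zeta$ with $|\zeta|<qc^*n^3$, and so
$$\Phi(\sigma,\bar\sigma)-H(\sigma)\ge(4/3-q-o(1))c^*n^3.$$
Let $q\downarrow85/64$ and use $c^*\ge1$. ∎

## 4 Recurrence property

In this section we show that every triangulation can reach one fixed triangulation while losing almost no $x$-length. Fix $\alpha\in(0,1]$, and let $m=\lfloor\alpha n\rfloor$ and $R=[0,1]\times[0,\alpha]$.

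**Proposition 4.1.** *There is an absolute constant $C$ with the following property. For every $\varepsilon\in(0,1/100)$ and all large $n$ there is $\xi_n\in\mathcal X$ such that each $\sigma\in\mathcal X$ has a path $\omega:\sigma\to\xi_n$ with*
$$\min_{\zeta\in\omega}|\zeta|_x\ge|\sigma|_x-C\varepsilon n^3.$$

The proof has two parts. In Section 4.1 we cut $\sigma$ into thin pieces and show that each can be compressed vertically without losing length per unit area. In Section 4.2 we move the pieces one at a time and fill the vacated space with bars. The lemmas are proved in Section 4.3.

### 4.1 Thin pieces

Consider triangulations $\sigma_n$ with $\nu_{\sigma_n}\to\nu$ along a subsequence. Until the end of Section 4.3, $n$ runs along this subsequence.

Take the bundles of Section 3.3. A *piece* is a trapezoid $K(t,t')$ of a bundle, with $t<t'$ in $Z$. Its *weight* is $\varrho[t,t']$. Pieces lie in $R$, by convexity.

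**Lemma 4.2.** *There are finitely many disjoint pieces $K_i$, with weights $e_i\in(0,\varepsilon]$, such that $\sum_ie_i\ge\mathcal E_x(\nu)-2\varepsilon$. Moreover, for every set $\mathcal I$ of indices,*
$$\int_{\{s\text{ meets }\bigcup_{i\in\mathcal I}\operatorname{int}K_i\}}|s|_x\,d\nu\le\sum_{i\in\mathcal I}e_i+2\varepsilon.\tag{4.1}$$

For $h\in(0,1]$ let $G_h(x,y)=(x,hy)$.

**Lemma 4.3.** *Let $K$ be a piece of weight $e>0$, and let $h\in(0,1]$. There is a compact set $K'\subset\operatorname{int}G_hK$ such that, for all large $n$, some packing $P$ in $nK'$ satisfies $|P|_x\ge(1-50\varepsilon)\,h\,e\,n^3$.*

The map $G_h$ does not preserve the lattice. In the proof we imitate it, near each needle, by an element of $SL_2(\mathbb Z)$.

### 4.2 Reference path

*Proof of Proposition 4.1.* Cut $R$ into $M=\lceil1/\varepsilon\rceil$ open horizontal bars of size $1\times\alpha/M$. By Lemma 3.3, for large $n$ each dilated bar contains a packing of $x$-length at least $(1-\varepsilon)c^*\alpha n^3/M$. Fix these packings, and let $\xi_n$ be a triangulation containing all of them.

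If the proposition fails, there are triangulations $\sigma_n$ violating it for infinitely many $n$. Pass to a subsequence with $\nu_{\sigma_n}\to\nu$. By Lemma 3.4,
$$E:=\mathcal E_x(\nu)\le c^*\alpha\le3.\tag{4.2}$$
We construct the required path for large $n$, which gives a contradiction. All constants in $O(\varepsilon)$ are absolute.

Take the pieces of Lemma 4.2. They are disjoint and compact, so there is $\gamma\in(0,\varepsilon)$ such that $G_{1-\gamma}K_i\cap K_j=\emptyset$ whenever $i\ne j$. Put $h_k=(1-\gamma)^k$, and let $k^*$ be the first index with $h_k\le1/M$. For $0\le k\le k^*$, let $P_{i,k}$ and $K'_{i,k}$ be the packing and the compact set given by Lemma 4.3 for $K_i$ and $h_k$.

**Skeleton, first stage.** Start from $\sigma_n$. For each $i$ in turn, delete the edges that meet $nK'_{i,0}$, and then insert $P_{i,0}$. Earlier insertions are not affected, since the pieces are disjoint.

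Meeting a compact set is a closed condition. By (4.1), the $x$-length just before the $j$-th insertion, divided by $n^3$, is at least
$$E-\sum_{i\le j}e_i-2\varepsilon+(1-50\varepsilon)\sum_{i<j}e_i-o(1)\ge E-O(\varepsilon).$$
After the last insertion, delete all edges outside $\bigcup_iP_{i,0}$. The same bound holds, because $\sum_ie_i\ge E-2\varepsilon$.

**Skeleton, second stage.** For $k=1,\dots,k^*$, perform the following round. For each $i$ in turn, delete $P_{i,k-1}$ and insert $P_{i,k}$. At the end of the round, fill every bar that lies above height $h_k\alpha$ and is not yet filled.

By the choice of $\gamma$, no crossing is created. During round $k$ the $x$-length, divided by $n^3$, is at least
$$(1-50\varepsilon)h_k(E-3\varepsilon)+(1-\varepsilon)c^*\alpha\Big(1-h_{k-1}-\frac1M\Big)\ge h_kE+(1-h_k)c^*\alpha-O(\varepsilon).$$
By (4.2) this is at least $E-O(\varepsilon)$. After round $k^*$, only the lowest bar is unfilled. Delete the packings $P_{i,k^*}$ and fill that bar. The bound persists.

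**Interpolation.** We now have a sequence of packings in which, of any two consecutive terms, one contains the other. Complete each term to a triangulation, using $\sigma_n$ for the first and $\xi_n$ for the last.

By (F2), consecutive triangulations are joined by flips that keep the smaller of the two packings. Every triangulation on the resulting path has $x$-length at least $(E-O(\varepsilon))n^3$. Since $|\sigma_n|_x/n^3\to E$, this is the required path. ∎

### 4.3 Proof of Lemmas

*Proof of Lemma 4.2.* Fix a small $\delta>0$. In each bundle, choose finitely many disjoint closed intervals of length at most $\delta$ with endpoints in $Z$. Since the measures $\varrho$ have bounded densities, we can do this so that the omitted mass, summed over bundles, is at most $\varepsilon$. Discard intervals of zero mass. For small $\delta$, all weights are at most $\varepsilon$.

Pieces from the same bundle are disjoint. Each piece lies within distance $2\delta$ of its core, and the cores are disjoint compact sets. So for small $\delta$ all pieces are disjoint.

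It remains to prove (4.1). Segments outside the bundles contribute at most $\varepsilon$. A segment from the bundle of $K_i$ can meet $\operatorname{int}K_i$ only if its label lies in the interval of $K_i$. These segments contribute at most $\sum_{i\in\mathcal I}e_i$.

Now fix a bundle, and let $s$ belong to a different bundle. The interior of $s$ misses the core of the fixed bundle. Its part lying over the interior of $J$ is connected, so it meets at most one of the regions that correspond to gaps of $Z$. Once $\delta$ is smaller than the length of that gap, $s$ meets the interior of no piece of the fixed bundle. By dominated convergence, such segments contribute at most $\varepsilon$ in total when $\delta$ is small. ∎

*Proof of Lemma 4.3.* For a bounded open set $O$, define
$$W(O)=\sup_{O'\subset O\text{ compact}}\ \liminf_n\ n^{-3}\max\{|P|_x:P\text{ a packing in }nO'\}.$$
This function is monotone, and superadditive on disjoint sets.

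Let $A\in SL_2(\mathbb Z)$ and $z\in\mathbb R^2$. Apply $A$ to $\sigma_n$ and translate by an integer vector $nz+O(1)$. Passing to the limit gives
$$W(O)\ge\int_{\{As+z\subset O\}}|As|_x\,d\nu.\tag{4.3}$$

Work in the bundle of $K=K(t_1,t_2)$. Call $t\in Z\cap(t_1,t_2)$ *regular* if $\theta$ is differentiable at $t$, $t$ is a Lebesgue point of $f$, and $f(t)>0$. We show that, for almost every regular $t$ and all sufficiently small $\delta$,
$$W\big(\operatorname{int}G_hK(t-\delta,t+\delta)\big)\ge(1-40\varepsilon)\,h\,\varrho[t-\delta,t+\delta].\tag{4.4}$$
This suffices. By Vitali's covering theorem, finitely many disjoint such intervals in $(t_1,t_2)$ carry mass at least $(1-\varepsilon)e$. Their trapezoids have disjoint interiors. Hence $W(\operatorname{int}G_hK)\ge(1-41\varepsilon)he$, which implies the lemma.

**Case 1: $\theta'(t)=0$.** The trapezoid in (4.4) contains a parallelogram of length $\ell$ with vertical sides $2h\delta(1-o(1))$. By Lemma 3.3, the left side of (4.4) is at least $2h\delta c^*\ell^2(1-o(1))$. Lemma 3.6 now gives (4.4).

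**Case 2: $\theta'(t)\ne0$.** Partition these regular points into countably many Borel sets $Y$ such that
$$|\theta'(\tilde t)/\theta'(t)-1|\le\varepsilon,\qquad f(\tilde t)\ge(1-\varepsilon)f(t)\qquad\text{for all }t,\tilde t\in Y.$$
Fix one such $Y$ of positive measure. By the area formula for Lipschitz maps, $\theta(Y)$ has positive measure, and the preimage under $\theta$ of a null set meets $Y$ in a null set. In particular,
$$V=\{b(1,\theta(\tilde t)):\tilde t\in Y,\ 1\le b\le1+\varepsilon\}$$
has positive area.

The linear action of $SL_2(\mathbb Z)$ on $\mathbb R^2$ is ergodic for Lebesgue measure [9], [16, Chapter 2]. Hence the images of $V$ cover almost all of the plane. By Fubini's theorem, for almost every $t\in Y$ they contain $b'(1,h\theta(t))$ for some $b'\in[1-11\varepsilon,1-10\varepsilon]$. For such $t$ there are $A\in SL_2(\mathbb Z)$ and $\tilde t\in Y$ with
$$A(1,\theta(\tilde t))=\kappa(1,h\theta(t)),\qquad 1-12\varepsilon\le\kappa\le1-10\varepsilon.$$
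Since $\det A=1$, there is a real number $a$ such that
$$A(0,1)=a(1,h\theta(t))+\kappa^{-1}(0,1).$$

Keep $t,\tilde t,A$ fixed as $\delta\to0$, and put $\tilde\delta=(1-14\varepsilon)\kappa h\delta$. A point on a needle with label $\tilde t+\eta$, where $|\eta|\le\tilde\delta$, has the form
$$(x_0,\tilde t)+w(1,\theta(\tilde t))+\big(0,\ \eta(1+\theta'(\tilde t)w)+o(\delta)\big),\qquad|w|\le(\tfrac12+\varepsilon)\ell.$$
Apply the affine map with linear part $A$ that sends $(x_0,\tilde t)$ to $(x_0,ht)$. The image is $(x_0,ht)+w'(1,h\theta(t))+(0,y')$, where
$$w'=\kappa w+O(\delta),\qquad|y'|\le(1-14\varepsilon)h\delta\,|1+\theta'(\tilde t)w|+o(\delta).$$
In the same coordinates, $G_hK(t-\delta,t+\delta)$ is bounded by the lines
$$w'=\pm\ell/2,\qquad y'=\pm h\delta(1+\theta'(t)w')+o(\delta).$$

We check that the image lies inside. First, $|w'|<\ell/2$ for small $\delta$, since $\kappa(1+2\varepsilon)<1$. Next, write $\psi=\theta'(t)w$ and $\theta'(\tilde t)=(1+\gamma')\theta'(t)$, so that $|\psi|\le1+2\varepsilon$ and $|\gamma'|\le\varepsilon$. Then
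$$1+\kappa\psi\ge8\varepsilon,\qquad(1-13\varepsilon)\,|1+(1+\gamma')\psi|\le1+\kappa\psi.\tag{4.5}$$
The first bound follows from $\kappa\le1-10\varepsilon$. For $\psi\ge0$, the second follows from $\kappa/(1+\varepsilon)\ge1-13\varepsilon$. For $\psi<0$, it follows from the first bound and from $-4\varepsilon\le1+(1+\gamma')\psi\le1+\kappa\psi$.

By (4.5), $|y'|\le(1-\varepsilon)h\delta(1+\kappa\psi)+o(\delta)$. This leaves a margin of at least $8\varepsilon^2h\delta-o(\delta)$. So, for small $\delta$, all these needles are mapped into $\operatorname{int}G_hK(t-\delta,t+\delta)$.

A segment $s$ on one of them satisfies $|As|_x=(\kappa+O(\delta))|s|_x$. By (4.3), the left side of (4.4) is at least
$$(\kappa-o(1))\,\varrho[\tilde t-\tilde\delta,\tilde t+\tilde\delta]\ge\big(\kappa^2(1-14\varepsilon)(1-\varepsilon)-o(1)\big)\,2h\delta f(t).$$
The coefficient is at least $1-39\varepsilon-o(1)$, and $\varrho[t-\delta,t+\delta]=(1+o(1))2\delta f(t)$. This proves (4.4). ∎

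### 4.4 Proof of Theorems 2.1, 2.2 and 2.3

We first record the standard relation between barriers and mixing [10, 11], keeping track of the entropy.

**Lemma 4.4.** *There is an absolute constant $C$ such that, with $\Gamma=\Gamma_{n,m}$,*
$$e^{\beta\Gamma-Cmn}\le T_{\rm mix}\le(1+\beta)e^{\beta\Gamma+Cmn}.$$

*Proof.* For the lower bound we may assume $\Gamma>0$. Take $\sigma,\eta$ attaining $\Gamma$. They lie in different connected components of $\{H<\Phi(\sigma,\eta)\}$. One of these, say the component $\mathcal A$ of $\sigma$, has $\mu(\mathcal A)\le1/2$.

The stationary flow out of $\mathcal A$ is at most $\mu(H\ge\Phi(\sigma,\eta))$, which is at most $|\mathcal X|e^{-\beta\Gamma}\mu(\sigma)$. The bottleneck bound [11, Chapter 7] gives $T_{\rm mix}\ge e^{\beta\Gamma}/(4|\mathcal X|)$.

For the upper bound, join each pair $\sigma,\eta$ by a self-avoiding path attaining $\Phi(\sigma,\eta)$. Each flip on this path has stationary flow at least
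$$\frac{e^{-\beta\Phi(\sigma,\eta)}}{2NZ_\beta}\ge\frac{e^{-\beta\Gamma}}{2N}\mu(\sigma)\mu(\eta).$$
By the canonical path bound [11, Chapter 13], the relaxation time is at most $2N|\mathcal X|^3e^{\beta\Gamma}$. Up to rounding, $T_{\rm mix}$ is at most the relaxation time multiplied by
$$\log(4/\min\mu)\le\log(4|\mathcal X|)+\beta N(m+n).$$
Both estimates now follow from (F1). ∎

*Proof of Theorem 2.3.* Every triangulation satisfies $|\sigma|_y\le Nm$. By Proposition 4.1,
$$\Phi(\sigma,\xi_n)\le H(\sigma)+Nm+C\varepsilon n^3\qquad\text{for all }\sigma\in\mathcal X.$$
Joining two triangulations through $\xi_n$ gives $\Gamma_{n,m}\le Nm+C\varepsilon n^3$. Since $Nm=(3+o(1))m^2n$ and $\varepsilon$ is arbitrary, the first claim follows. The second follows from Lemma 4.4, and the last by letting $\alpha\to0$. ∎

*Proof of Theorem 2.1.* Combine Corollary 3.12 with Theorem 2.3 for $\alpha=1$. The middle inequality holds because $H(\bar\sigma)=H(\sigma)$. ∎

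*Proof of Theorem 2.2.* For large $n$ and $\sigma\in\mathcal X^s$, Theorem 2.1 gives
$$n^3/195\le\Phi(\sigma,\bar\sigma)-H(\sigma)\le\Gamma_{n,n}\le\tfrac72n^3.$$
If $\beta n$ exceeds a large absolute constant, the error terms in Lemma 4.4 are absorbed. This proves the bounds on $T_{\rm mix}$.

To reach $\bar\sigma$, the chain must visit $\{H\ge\Phi(\sigma,\bar\sigma)\}$. By stationarity, the chain started from $\sigma$ is at $\zeta$ at any given time with probability at most $\mu(\zeta)/\mu(\sigma)$. Hence
$$\mathbb P_\sigma(\tau_{\bar\sigma}\le t)\le t\,2^{3n^2}\lambda^{-n^3/195},$$
and the last claim follows. ∎

### 4.5 Proof of Theorem 2.4

Take $\mathcal X^\pm$ and $\delta$ from Proposition 3.11 with $q=1.33$. By (3.1) and (F1), the complement of $\mathcal X^+\cup\mathcal X^-$ has measure at most $2^{3n^2}\lambda^{-n^3/400}$ for large $n$. This proves part 1. Replacing one edge moves $\nu_\sigma$ by at most $2/n^2$, which proves part 2.

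By the Arzelà–Ascoli theorem, there are finitely many functions $\varphi_j$, bounded by $1$ and independent of $n$, such that
$$\max_j|\nu_\sigma(\varphi_j)-\nu_\eta(\varphi_j)|\ge\delta/2\qquad\text{for all }\sigma\in\mathcal X^+,\ \eta\in\mathcal X^-.$$
Two independent samples of $\mu$ fall in opposite sets with probability tending to $1/2$. Hence $\max_j\operatorname{Var}_\mu\nu_\sigma(\varphi_j)$ is bounded below by a positive absolute constant. Expanding each variance into covariances gives
$$\operatorname{Var}_\mu\nu_\sigma(\varphi_j)\le\frac2{n^4}\sum_{z,z'}D(z,z').$$
There are $O(n^4)$ terms, each at most $1$. The last claim follows. ∎
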